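\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ev}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\artanh}{artanh}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Local stability implies global stability for the planar Ricker
competition map at all growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Elaydi and Lu\'is that the coexistence fixed point
of the two-species Ricker competition map is globally asymptotically stable
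whenever it is locally asymptotically stable. No restriction is placed on the
parameters, and the non-hyperbolic case is included. In particular, the map
need not be retrotone or have a carrying simplex, and one species may be
chaotic in the absence of the other. The proof combines a Lyapunov inequality
that holds on a half-plane with a two-step maximum principle on the attractor.
We also show that the corresponding statement is false for a large number of
species, even when the competition matrix is symmetric.
\end{abstract}

\section*{Introduction}

One of the main purposes of the theory of competitive maps is to deduce the
fate of all orbits from information at the fixed points. When the map is
retrotone, the carrying simplex is the usual means to that end. It was
discovered by Hirsch \cite{Hirsch} for differential equations, and
Mierczy\'nski and Baigent \cite{MB} construct it for a general class of
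retrotone maps. Their example of a competitive map that belongs to this class
only for part of its parameter range is the planar Ricker map
\begin{equation}\label{ricker}
 F(x_1,x_2)=\bigl(x_1e^{r(1-x_1-ax_2)},\;x_2e^{s(1-x_2-bx_1)}\bigr),
 \qquad r,s>0,\quad a,b\ge0 .
\end{equation}
They obtain a carrying simplex for \eqref{ricker} when $a,b>0$ and
$r+s<1+rs(1-ab)<2$, which forces $r,s<1$. For larger growth rates the map
folds the quadrant. For $r>2$ there is an orbit of period two on the first
axis, so that no carrying simplex can exist, and for large $r$ the dynamics on
that axis is chaotic \cite{May}.

It has nevertheless been expected that the local behaviour at the coexistence
fixed point determines the dynamics in the whole open quadrant. The region of
local stability was found in \cite{LEO}, and Elaydi and Lu\'is \cite{EL}
conjectured that local stability always implies global stability; see also
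\cite[Subsect.~4.1]{SW}. For $r,s\le1$ this follows from Smith's theory of
planar competitive maps \cite{Smith}. Balreira, Elaydi and Lu\'is \cite{BEL}
proved it under analytic and geometric hypotheses on the critical curves, and
Ryals and Sacker \cite{RS} reduced those hypotheses to finitely many
conditions. The strongest result known to us is due to Baigent, Hou, Elaydi,
Balreira and Lu\'is \cite{BHEBL}. They show, by means of a quadratic Lyapunov
function, that every orbit converges to a fixed point when $r,s\le2$. Stable
coexistence, however, is compatible with arbitrarily large $r$ or $s$, and then
the quadratic function need not decrease along orbits
(Subsection~\ref{sub:planar}). The similarly named result of \cite{BGK}
concerns a different map, that of a single species with delay.

We prove the conjecture for all values of the parameters
(Theorem~\ref{thm:main}). For $a,b<1$ the coexistence fixed point turns out to
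be globally asymptotically stable exactly when
\begin{equation}\label{explicit}
 r(1-a)\le2,\qquad s(1-b)\le2,\qquad
 \bigl(2-r(1-a)\bigr)\bigl(2-s(1-b)\bigr)\ge4ab .
\end{equation}
Thus a competitor that stabilises a chaotic species locally does so globally.

We do not construct a global Lyapunov function. We work on the compact
attractor in the open quadrant, where every point has a past, and examine the
points at which suitable functions are largest. There are two cases, depending
roughly on how quickly the ratio of the two species relaxes. When it relaxes
slowly, we use the fact that the quadratic function of \cite{BHEBL} still
decreases on one side of a certain line through the fixed point, however large
the growth rates are, and we locate the part of the attractor that lies on the
other side. When it relaxes quickly, we compare the maxima of the logarithms of
two monomials $x_1^{\alpha}x_2^{\beta}$. Such monomials are familiar from the
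permanence theory of Hofbauer, Hutson and Jansen \cite{HHJ}.

Section~\ref{sec:notation} fixes the terminology. The main theorem is stated
and proved in Section~\ref{sec:main}. Subsection~\ref{sub:attractor} reduces it
to a statement about the attractor, Subsections~\ref{sub:coordinates}
and~\ref{sub:halfplane} introduce the coordinates and the Lyapunov inequality,
and Subsections~\ref{sub:slow} and~\ref{sub:fast} treat the two cases.
Section~\ref{sec:examples} contains examples, including one which shows that
the theorem does not extend to many species. In Section~\ref{sec:ODE} we draw a
consequence for the Lotka--Volterra equations.

\section{Notation and definitions}\label{sec:notation}

We write $C_+:=[0,\infty)^2$, $C_{++}:=(0,\infty)^2$ and $\ev:=(1,1)$. For
vectors, $x\le y$ and $x\ll y$ mean that $x_i\le y_i$, respectively $x_i<y_i$,
for every $i$. Whenever the indices $i$ and $j$ occur together,
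$\{i,j\}=\{1,2\}$. A prime always denotes the image under one step of the
dynamics, and never a derivative.

A set $K$ is \emph{invariant} if $F(K)=K$. Each point $x^0$ of an invariant set
$K$ has a \emph{backward orbit} in $K$, that is, a sequence $(x^n)_{n\le0}$ in
$K$ with $F(x^{n-1})=x^n$. We say that $K$ \emph{attracts} $A$ if the distance
from $F^n(x)$ to $K$ tends to zero uniformly in $x\in A$.

\begin{definition}
A fixed point $x^*\in C_{++}$ is \emph{locally} [resp.\ \emph{globally}]
\emph{asymptotically stable} if it is Lyapunov stable and $F^n(x)\to x^*$ for
all $x$ in some neighbourhood of $x^*$ [resp.\ for all $x\in C_{++}$].
\end{definition}

If $\{x^*\}$ attracts every compact subset of $C_{++}$, then $x^*$ is globally
asymptotically stable. Indeed, uniform attraction of a compact neighbourhood
controls all late iterates, and continuity controls the finitely many others.

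\begin{lemma}\label{lm:lyapunov}
Let $K$ be nonempty, compact and invariant, and let $x^*$ be a fixed point.
Let $W$ be continuous, with $W(x^*)<W(x)$ and $W(F(x))<W(x)$ for all
$x\in K\setminus\{x^*\}$. Then $K=\{x^*\}$.
\end{lemma}

\begin{proof}
The maximum of $W$ on $K$ is attained at $F(x)$ for some $x\in K$. Necessarily
$x=x^*$, so the maximum equals $W(x^*)$.
\end{proof}

We shall repeatedly use the inequality
\begin{equation}\label{basic}
 2\artanh t=\log\frac{1+t}{1-t}>2t,\qquad 0<t<1,
\end{equation}
and its equivalent form, obtained by putting $t=\delta/(1+\delta)$,
\begin{equation}\label{basic2}
 \log(1+2\delta)>\frac{2\delta}{1+\delta},\qquad\delta>0 .
\end{equation}
This is the inequality behind the enveloping proof of global stability for the
scalar Ricker map, see Cull \cite{Cull}. It shows that
\begin{equation}\label{scalar}
 \bigl|(1+t)e^{-mt}-1\bigr|<|t|\qquad\text{for } 0<m\le2,\ t>-1,\ t\ne0 .
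\end{equation}

\section{Global stability of the coexistence fixed point}\label{sec:main}

Let $x^*\in C_{++}$ be a fixed point of \eqref{ricker}, and put
\[
 M=(m_{kl}):=\begin{pmatrix} rx_1^*&rax_2^*\\ sbx_1^*&sx_2^*\end{pmatrix},
 \qquad u_i:=\log\frac{x_i}{x_i^*},\qquad \phi_i:=e^{u_i}-1 .
\]
On $C_{++}$ the map takes the form
\begin{equation}\label{logform}
 u'=u-M\phi ,
\end{equation}
so its derivative at $x^*$ is similar to $I-M$. The matrix $M$ is nonnegative.
Its eigenvalues $\lambda\le\rho$ are real, $\rho$ is its spectral radius, and
$\det M$ has the sign of $1-ab$.

\begin{theorem}\label{thm:main}
Let $r,s>0$ and $a,b\ge0$, and let $x^*\in C_{++}$ be a fixed point of
\eqref{ricker}. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x^*$ is locally asymptotically stable.
\item $x^*$ is globally asymptotically stable.
\item $ab<1$, and $F$ has no orbit of least period two in $C_{++}$.
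\item $ab<1$ and $\rho\le2$.
\end{enumerate}
When they hold, $\{x^*\}$ attracts every compact subset of $C_{++}$.
\end{theorem}

\begin{remark}
If $ab<1$, a fixed point in $C_{++}$ exists precisely when $a,b<1$, and then
$x^*=(1-a,1-b)/(1-ab)$. In that case $\rho\le2$ is equivalent to
\eqref{explicit}. To see this, note that $r(1-a)\le m_{11}\le\rho$, that
$s(1-b)\le m_{22}\le\rho$, and that
\[
 (1-ab)\det(2I-\tau M)=\bigl(2-\tau r(1-a)\bigr)\bigl(2-\tau s(1-b)\bigr)-4ab .
\]
If $\rho\le2$, this is nonnegative at $\tau=1$. If \eqref{explicit} holds, it
is positive for $0<\tau<1$, so no eigenvalue of $M$ exceeds $2$.
\end{remark}

The proof of the theorem occupies the rest of the section.

\subsection{Reduction to the attractor}\label{sub:attractor}

If $ab>1$ or $\rho>2$, then $I-M$ has an eigenvalue outside the closed unit
disc, and $x^*$ is unstable. If $ab=1$, the equation $M\phi=0$ defines a
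segment of fixed points through $x^*$. Hence (i) implies (iv). It follows that
(ii) implies (i), (iii) and (iv).

Suppose that $\rho>2$, and let $w\ge0$ be an eigenvector of $M$ for $\rho$. The
map $z\mapsto\tanh(Mz/2)$, with $\tanh$ applied to each coordinate, preserves
order. For small $\varepsilon>0$ it sends the rectangle
$\{\varepsilon w\le z\le\ev\}$ into itself, so it has a fixed point $z\neq0$
with $0\le z\ll\ev$. By \eqref{logform}, the points $\phi=z$ and $\phi=-z$ form
an orbit of period two. Hence (iii) implies (iv).

It remains to prove that under (iv) the set $\{x^*\}$ attracts compact sets.
\emph{From now on we assume} (iv), so that $0<\lambda\le\rho\le2$. The
following permanence property is known \cite{HHJ}, and we include its short
proof.

\begin{lemma}\label{lm:attractor}
There is a compact invariant set $\Gamma\subset C_{++}$ that attracts every
compact subset of $C_{++}$.
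\end{lemma}

\begin{proof}
The set $F(C_+)$ is bounded, so $F(C_{++})\subset U:=\{u\le c\ev\}$ for some
$c$. Put $g:=-M^{-1}u$. Then $g'=g+\phi$ and
$(\det M)g_i=m_{ij}u_j-m_{jj}u_i$. Hence there is $c_1$ such that, on $U$, the
inequality $g_i\ge c_1$ implies $\phi_i\le-1/2$. Also $\phi_i<e^c$ on $U$.
Consequently
\[
 \Lambda:=\{u\le c\ev,\ g\le(c_1+e^c)\ev\}
\]
is mapped into itself, and each compact subset of $C_{++}$ is mapped into
$\Lambda$ by some iterate of $F$. Since $u=-Mg$ is bounded below on $\Lambda$,
the set $\Lambda$ is a compact subset of $C_{++}$. We take
$\Gamma:=\bigcap_{n\ge0}F^n(\Lambda)$.
\end{proof}

Clearly $x^*\in\Gamma$, and we have to show that $\Gamma=\{x^*\}$. If $b=0$,
then $\phi_2'=(1+\phi_2)e^{-m_{22}\phi_2}-1$ with $m_{22}\le2$. The maximum of
$|\phi_2|$ on $\Gamma$ is attained at the image of a point of $\Gamma$, so by
\eqref{scalar} it is zero. The same argument then applies to $\phi_1$. The case
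$a=0$ is symmetric. We may therefore assume that $a,b>0$.

\subsection{Coordinates adapted to the Perron vector}\label{sub:coordinates}

Let $v\gg0$ satisfy $Mv=\rho v$, and number the species so that
\[
 v_1\ge v_2 .
\]
We define
\[
 p_i:=\frac{\phi_i}{v_i},\qquad
 L_i(t):=\frac{\log(1+v_it)}{v_i},\qquad
 \pi_i:=\frac{m_{ij}v_j}{\rho v_i},\qquad
 \xi_i:=(1-\pi_i)p_i+\pi_ip_j .
\]
Then $m_{ii}=\rho(1-\pi_i)$ and $0<\pi_i<1$. The phase space is
$\{p_1>-1/v_1,\ p_2>-1/v_2\}$, the fixed point is $p=0$, and the dynamics reads
\begin{equation}\label{dyn}
 L_i(p_i')=L_i(p_i)-\rho\,\xi_i,\qquad i=1,2 .
\end{equation}
We regard $\Gamma$ as a set of points $p$. Taking the trace of $M$ we find
\[
 \lambda=\rho\mu,\qquad\text{where }\mu:=1-\pi_1-\pi_2>0 .
\]
Each $L_i$ is increasing and concave, and $L_i(t)<t$ for $t\ne0$. Put
\[
 J_i(p):=\pi_iL_j(p_j)-(1-\pi_j)L_i(p_i),\qquad
 S(p):=J_2(p)-J_1(p)=L_1(p_1)-L_2(p_2).
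\]
As $(1-\pi_j)\xi_i-\pi_i\xi_j=\mu p_i$, equation \eqref{dyn} gives
\begin{equation}\label{increments}
 J_i(p')=J_i(p)+\lambda p_i,\qquad S(p')=S(p)-\lambda(p_1-p_2).
\end{equation}
We also have the identity
\begin{equation}\label{inverse}
 (1-\pi_i)J_i(p)+\pi_iJ_j(p)=-\mu L_i(p_i).
\end{equation}
Multiplying $v$ by a positive constant divides $p$, $\xi$, $J_i$ and $S$ by
that constant and leaves $\pi_i$ unchanged. We are thus free to normalise
either coordinate of $v$ to be $1$.

\begin{lemma}\label{lm:step}~
\begin{enumerate}
\item If $p_i<0$ and $p_i\le p_j$, then $p_i'<-p_i$. If in addition
$\rho\le1$, then $p_i'<0$.
\item If $p_i\ge0$ and $p_i\ge p_j$, then $p_i'\ge-p_i$.
\item If $\rho\ge1$, $0\le p_i\le p_j$ and $p\ne0$, then $p_i'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\xi_i\ge p_i$, so $L_i(p_i')\le L_i(p_i)-\rho p_i$. This is
less than $L_i(-p_i)$ by \eqref{basic}, and it is also less than $(1-\rho)p_i$.
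In (b) we may assume that $v_ip_i<1$, and then
$L_i(p_i')\ge L_i(p_i)-2p_i\ge L_i(-p_i)$. In (c) we have
$L_i(p_i)\le p_i\le\xi_i\le\rho\xi_i$, with equality throughout only if $p=0$.
\end{proof}

Next, define
\[
 E_i:=\{p: p_i'\ge0,\ p_i+p_i'\ge0\}
     =\bigl\{p: J_i(p'')\ge\max\{J_i(p),J_i(p')\}\bigr\}.
\]
The two descriptions agree by \eqref{increments}. Parts (a) and (c) of
Lemma~\ref{lm:step} show that
\begin{equation}\label{high}
 p_i\ge p_j\quad\text{on }E_i,\qquad\text{provided that }\rho\ge1 .
\end{equation}

Exactly one of the following conditions holds. We call them the slow case and
the fast case.
\begin{itemize}
\item[(S)] $\rho\le1$ or $\pi_1>4\mu$.
\item[(F)] $\rho>1$ and $\pi_1\le4\mu$.
\end{itemize}

\subsection{A Lyapunov inequality on a half-plane}\label{sub:halfplane}

In this subsection and the next we normalise $v=(1,\nu)$, where $0<\nu\le1$.
We divide the phase space into
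\[
 H_-:=\{p_1\le p_2\}\qquad\text{and}\qquad H_+:=\{p_1>p_2\}.
\]
Consider the quadratic form
\begin{align}
 V(p)&:=\pi_2(1-\pi_1)p_1^2+2\pi_1\pi_2p_1p_2+\pi_1(1-\pi_2)p_2^2\notag\\
 &\phantom{:}=(\pi_1+\pi_2)\bar p^{\,2}
   +\frac{\pi_1\pi_2\mu}{\pi_1+\pi_2}(p_1-p_2)^2,
 \qquad \bar p:=\frac{\pi_2p_1+\pi_1p_2}{\pi_1+\pi_2}.\label{V}
\end{align}
It is positive definite. Up to constants it is the function used in
\cite{BHEBL}, which in continuous time goes back to MacArthur \cite{MacArthur}.

By \eqref{dyn},
\begin{equation}\label{secant}
 p_i'-p_i=-c_i\xi_i,\qquad
 c_i:=(1+v_ip_i)\int_0^\rho e^{-\tau v_i\xi_i}\,\dd\tau>0 .
\end{equation}
For $t>-1$, $t\ne0$, we have $(1-e^{-2t})/t<2/(1+t)$. This is obvious for
$t\ge1$, and follows from \eqref{basic} for $|t|<1$. Since $\rho\le2$, we get
\begin{equation}\label{cbound}
 c_i\le2\,\frac{1+v_ip_i}{1+v_i\xi_i}\qquad\text{whenever }1+v_i\xi_i>0,
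\end{equation}
with strict inequality if $\xi_i\ne0$.

\begin{proposition}\label{prop:halfplane}
$V(p')<V(p)$ for every $p\in H_-\setminus\{0\}$.
\end{proposition}

\begin{proof}
On $H_-$ we have $-1<p_1\le\xi_i\le p_2$ for $i=1,2$. Moreover,
\[
 (1+p_2)(1+\nu\xi_2)-(1+\nu p_2)(1+\xi_2)=(1-\nu)(p_2-\xi_2)\ge0 .
\]
So \eqref{cbound} gives $c_i\le2(1+p_i)/(1+\xi_i)$ for both values of $i$,
strictly if $\xi_i\ne0$. Let $\Delta:=p'-p$. From
\[
 2\Delta_1\Delta_2\le\frac{1+p_2}{1+p_1}\Delta_1^2+\frac{1+p_1}{1+p_2}\Delta_2^2
\]
we obtain
\[
 V(p')-V(p)=V(\Delta)+2\sum_{i=1}^2\pi_j\xi_i\Delta_i
 \le\sum_{i=1}^2\pi_j\Delta_i^2\Bigl(\frac{1+\xi_i}{1+p_i}-\frac2{c_i}\Bigr).
\]
Each term is nonpositive, and the $i$-th term is negative if $\xi_i\ne0$. As
$\mu>0$, we have $\xi=0$ only if $p=0$.
\end{proof}

\subsection{The slow case}\label{sub:slow}

Throughout this subsection we assume (S). Note that if $\rho>1$, then
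$\mu<1/5$ and $\lambda<2/5$. Our aim is to show that $V$ decreases on
$\Gamma\cap H_+$ as well.

Put $h:=L_1-L_2$ on $(-1,\infty)$. We have $h(0)=0$ and
\[
 \frac{\dd h}{\dd t}=-\frac{(1-\nu)t}{(1+t)(1+\nu t)} .
\]
Thus $h$ is nondecreasing on $(-1,0]$ and nonincreasing on $[0,\infty)$, and
$h(t)\le h(|t|)\le0$. Directly from the definitions,
\begin{equation}\label{Sh}
 S(p)>h(p_k)\qquad\text{if }p\in H_+,\ k\in\{1,2\}\text{ and }p_k>-1 .
\end{equation}

\begin{lemma}\label{lm:S}
Let $p\in\Gamma$.
\begin{enumerate}
\item $\lambda(1+\nu p_2)\le1$.
\item If $p\in H_-$, then $S(p')\le h(p_1)$.
\item $S(p)\le0$. In particular, $p_2<0$ implies $p_1<0$.
\item If $p\in H_-$ and $p'\in H_+$, then $-p_2\le p_2'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y:=1+\nu p_2$. Since $\nu p_1>-1$, we have
$\nu\xi_2\ge(1-\pi_2)y-1$. Therefore
\[
 \lambda y'\le\lambda ye^{\rho-\rho(1-\pi_2)y}
 \le\frac{\lambda e^{\rho-1}}{\rho(1-\pi_2)}
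 =\frac{\mu e^{\rho-1}}{\mu+\pi_1}\le1
\]
by (S). This suffices, because every point of $\Gamma$ is an image.

(b) By the concavity of $L_2$ and by (a),
\[
 h(p_1)-S(p)=L_2(p_2)-L_2(p_1)\ge\frac{p_2-p_1}{1+\nu p_2}
 \ge\lambda(p_2-p_1)=S(p')-S(p).
\]

(c) The maximum of $S$ on $\Gamma$ is attained at $q'$ for some $q\in\Gamma$.
By \eqref{increments}, $q\in H_-$, and then $S(q')\le h(q_1)\le0$.

(d) By \eqref{Sh} and (b), $h(p_1')<h(p_1)$. We also have $p_1'\le|p_1|$. For
$p_1<0$ this is Lemma~\ref{lm:step}(a), and for $p_1\ge0$ it holds because
$\xi_1\ge0$. In view of the shape of $h$, these two facts force
$p_1'<\min\{p_1,0\}$. Hence $\xi_1>0$, and so $p_2>0$. Now
Lemma~\ref{lm:step}(b) gives $-p_2\le p_2'<p_1'<0$.
\end{proof}

\begin{lemma}\label{lm:backward}
Every backward orbit in $\Gamma$ meets $H_-$.
\end{lemma}

\begin{proof}
Suppose that $(p^n)_{n\le0}$ is a backward orbit in $\Gamma\cap H_+$. The
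sequence $S(p^n)$ is monotone and bounded, so $p_1^n-p_2^n\to0$ as
$n\to-\infty$. The set of limit points of the backward orbit is therefore a
compact invariant subset of $H_-$. By Proposition~\ref{prop:halfplane} and
Lemma~\ref{lm:lyapunov} it equals $\{0\}$. Thus $0\ne p^n\to0$ as
$n\to-\infty$. This is impossible if $\rho<2$, because the map is then a
contraction near $0$ in a suitable norm.

Let $\rho=2$. By \eqref{high} no $p^n$ belongs to $E_2$. So
$\max\{J_2(p^{n-1}),J_2(p^{n})\}$ is nonincreasing in $n$. It tends to $0$ as
$n\to-\infty$, and hence $J_2(p^n)\le0$ for all $n$. On the other hand, by
Lemma~\ref{lm:step}(c) at least one of any two consecutive numbers $p_2^n$ is
negative. When $p_2^n$ is negative and close enough to $0$,
\[
 J_2(p^n)>\pi_2L_1(p_2^n)-(1-\pi_1)L_2(p_2^n)
 =\mu|p_2^n|+O\bigl(|p_2^n|^2\bigr)>0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lm:negative}
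If $p\in\Gamma\cap H_+$, then $p_2<p_1<0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:S}(c) it is enough to exclude points of $\Gamma\cap H_+$ with
$p_2\ge0$. If there is such a point, Lemma~\ref{lm:backward} provides an orbit
segment $p^0,\dots,p^k$ in $\Gamma$, $k\ge1$, with
\[
 p^0\in H_-,\qquad p^1,\dots,p^k\in H_+,\qquad
 p_2^n<0\ \text{ for }0<n<k,\qquad p_2^k\ge0 .
\]
By Lemma~\ref{lm:S}(d) we have $k\ge2$, and $z:=-p_2^1$ lies in $(0,p_2^0]$.
Lemma~\ref{lm:step}(a), applied to $p^{k-1}$, shows that $\rho>1$ and that
$p_2^k<-p_2^{k-1}$. In particular $\lambda<1/2$. For $0<n<k$ both coordinates
of $p^n$ are negative, so $p^{n}\ll p^{n+1}$. Therefore $0\le p_2^k<z$, and by
\eqref{Sh} and \eqref{increments},
\begin{equation}\label{Slarge}
 h(z)\le h(p_2^k)<S(p^k)\le S(p^2).
\end{equation}

We now bound $S(p^2)$ from above. For $t\ge0$ let
\begin{align*}
 G(t)&:=\max_{0<y\le1+t}(\log y-\lambda y)+\lambda(1+t)-L_2(t)\\
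 &\phantom{:}=
 \begin{cases}
  h(t)&\text{if }\lambda(1+t)\le1,\\
  -\log\lambda-1+\lambda(1+t)-L_2(t)&\text{if }\lambda(1+t)\ge1 .
 \end{cases}
\end{align*}
By \eqref{increments}, $S(p^1)\le G(p_2^0)$. By Lemma~\ref{lm:S}(a), $G$ is
nonincreasing on $[0,p_2^0]$. Hence
\[
 S(p^2)\le G(z)-\lambda(p_1^1+z),\qquad\text{where }p_1^1+z>\max\{0,z-1\}.
\]
If $\lambda(1+z)\le1$, this gives $S(p^2)\le h(z)$ at once. Otherwise
\[
 S(p^2)\le-\log\lambda-1+2\lambda-L_2(z)\le\log(1+z)-L_2(z)=h(z).
\]
In both cases we contradict \eqref{Slarge}.
\end{proof}

\begin{proposition}\label{prop:slow}
Under \textup{(S)}, $\Gamma=\{0\}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:halfplane} and Lemma~\ref{lm:lyapunov} it suffices to
show that $V(p')<V(p)$ for $p\in\Gamma\cap H_+$. For such a point
$p_2<p_1<0$, and so $p\ll p'$.

If $p_2'<0$, then $p\ll p'\ll0$ by Lemma~\ref{lm:S}(c). As all coefficients of
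$V$ are positive, $V(p')<V(p)$.

If $p_2'\ge0$, then $p'\in H_-$ by Lemma~\ref{lm:negative}. Also $\rho>1$ by
Lemma~\ref{lm:step}(a), so $\pi_1+\pi_2>1/2$. Since $p_2<\xi_2<0$, the bound
\eqref{cbound} gives $c_2\le2$. Consequently
\[
 \bar p<p_1<p_1'\le p_2'\le p_2-2\xi_2=-p_2-2\pi_2(p_1-p_2)
 \le-p_2-\frac{\pi_2(p_1-p_2)}{\pi_1+\pi_2}=-\bar p .
\]
Thus $|p_1'|,|p_2'|\le|\bar p|$, and \eqref{V} yields
$V(p')\le V(\bar p\,\ev)=(\pi_1+\pi_2)\bar p^{\,2}<V(p)$.
\end{proof}

\subsection{The fast case}\label{sub:fast}

Throughout this subsection we assume (F). The maximum of $J_i$ on $\Gamma$ is
reached two steps after a point of $E_i$. We shall show that a large value of
$J_i$ requires a still larger earlier value of $J_j$, once the two are measured
on suitable scales. We begin by constructing these scales.

Let $\sigma_i\colon[0,\infty)\to[0,1/v_i)$ be the inverse of the increasing
function
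\[
 t\longmapsto t+\frac1{\pi_i}\Bigl(\frac{\artanh(v_it)}{v_i}-t\Bigr).
\]
Then $\sigma_i(z)\le z$ and $0<\dd\sigma_i/\dd z\le1$. Define
\[
 K_j(z):=\pi_jL_i(-\sigma_i(z))-(1-\pi_i)L_j(-z),\qquad 0\le z<1/v_j .
\]
When $v$ is multiplied by a constant, the arguments and the values of
$\sigma_i$ and $K_j$ are divided by it, just as $p$ and $J_j$ are.

\begin{lemma}\label{lm:K}~
\begin{enumerate}
\item If $p\in E_i$ and $p_j=-z<0$, then $J_j(p)\ge K_j(z)$.
\item If $\pi_i\le4\mu$, then $K_j(z)+(1-\pi_i)\bigl(L_j(-z)+z\bigr)$ is
nondecreasing in $z$.
\item $K_1$ and $K_2$ vanish at $0$ and are strictly increasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We must show that $p_i\ge-\sigma_i(z)$, and we may assume that $p_i=-t<0$.
Then $p_i'\ge t$, so
\[
 \frac{2\artanh(v_it)}{v_i}=L_i(t)-L_i(-t)\le-\rho\xi_i
 \le2\bigl((1-\pi_i)t+\pi_iz\bigr).
\]
This says that $t\le\sigma_i(z)$.

(b) The function in question equals $\pi_jL_i(-\sigma_i(z))+(1-\pi_i)z$. With
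$\tau:=v_i\sigma_i(z)\in[0,1)$, its derivative is
\[
 1-\pi_i-\frac{\pi_i\pi_j(1+\tau)}{\pi_i+(1-\pi_i)\tau^2}
 =\frac{\mu\pi_i-\pi_i\pi_j\tau+(1-\pi_i)^2\tau^2}{\pi_i+(1-\pi_i)\tau^2}.
\]
Since $\mu\ge\pi_i/4$ and $1-\pi_i\ge\pi_j$, the numerator is at least
$(\pi_i/2-\pi_j\tau)^2$.

(c) The function $L_2(-z)+z$ is strictly decreasing, so the claim for $K_2$
follows from (b) and (F). Since $v_1\ge v_2$,
\[
 \frac{\dd K_1}{\dd z}\ge\frac{1-\pi_2}{1-v_1z}-\frac{\pi_1}{1-v_2z}
 \ge\frac{\mu}{1-v_1z}>0 .\qedhere
\]
\end{proof}

The next lemma bounds the undershoot of a scalar Ricker map that is pushed up
at one step and pushed down by the same amount at the next. For $0<m<2$ we put
\[
 \varphi(y):=\log y-m(y-1),\qquad\delta:=1-m .
\]
The function $\varphi$ is concave and $\varphi(1)=0$. Its maximum is attained
at $1/m$ and equals $-\delta-\log m$. We also need
\[
 B(w):=1-e^w-\log(1-w),\qquad w<1 .
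\]
We have $B(0)=0$, and $B$ is strictly increasing because $(1-w)e^w<1$ for
$w\ne0$.

\begin{lemma}\label{lm:scalar}
Let $0<m<2$ and $0<\zeta<1$. The inequality
\begin{equation}\label{undershoot}
 \varphi(Y)>(2-m)\zeta+\log(1-\zeta)
\end{equation}
holds for $Y=1+\zeta$. It also holds for every $Y\ge1+\zeta$ such that
$\log Y\le\varphi(y)+(2-m)\zeta$ for some $y\ge1-\zeta$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{basic}. If $m(1-\zeta)\ge1$, then for
$y\ge1-\zeta$ we have
$\varphi(y)+(2-m)\zeta\le\log(1-\zeta)+2\zeta<\log(1+\zeta)$, so the second
assertion is vacuous.

Let $m(1-\zeta)<1$, and put $w:=-\delta+(1+\delta)\zeta$, so that
$1-w=(1+\delta)(1-\zeta)$. Each $Y$ in question satisfies $Y\le e^w/m$. By
concavity it is enough to verify \eqref{undershoot} at $Y=e^w/m$. There the
left-hand side minus the right-hand side equals
\[
 \Theta:=B(w)+\log\frac{1+\delta}{1-\delta}-2\delta .
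\]
If $\delta\ge0$, we use $w>-\delta$ to get
\[
 \Theta>1-e^{-\delta}-\log(1-\delta)-2\delta
 \ge\Bigl(\delta-\frac{\delta^2}2\Bigr)+\Bigl(\delta+\frac{\delta^2}2\Bigr)
 -2\delta=0 .
\]
If $\delta=-\gamma<0$, the condition $m(1-\zeta)<1$ gives
$w>2\gamma/(1+\gamma)$. Hence
$\Theta>1+2\gamma-e^{2\gamma/(1+\gamma)}$, which is positive by
\eqref{basic2}.
\end{proof}

\begin{lemma}\label{lm:upper}
Fix $i$ and normalise $v_i=1$. Put $m:=\rho(1-\pi_i)$ and
$\kappa:=\rho\pi_i$, so that $\kappa\le2-m$. Let $p\in E_i$ and $\zeta:=-p_j$.
\begin{enumerate}
\item If $\zeta\le0$, then $J_i(p'')\le0$.
\item If $0<\zeta<1$, then either $J_i(p'')<K_i(\zeta)$, or all of the
following hold:
\begin{equation}\label{exceptional}
\begin{gathered}
 \kappa>1,\qquad p_i>0,\qquad\varphi(1+p_i)<0,\\
 J_i(p'')\le K_i(\zeta)+(1-\pi_j)\bigl(\kappa\zeta+\log(1-\zeta)\bigr).
\end{gathered}
\end{equation}
\end{enumerate}
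\end{lemma}

\begin{proof}
Write $y:=1+p_i$ and $Y:=1+p_i'$. By \eqref{high}, the definition of $E_i$ and
\eqref{dyn},
\[
 y\ge1-\zeta,\qquad Y\ge1,\qquad y+Y\ge2,\qquad\log Y=\varphi(y)+\kappa\zeta .
\]
Also $\lambda\le(1-\pi_j)m$, because $\mu\le(1-\pi_1)(1-\pi_2)$.

(a) Here $0\le p_j\le p_i$. So $Y\le y$, and $p_j'\le0$ by
Lemma~\ref{lm:step}(c). Since $\varphi(y)=\log Y-\kappa\zeta\ge0$, concavity
gives $\varphi(Y)\ge0$. Therefore
\[
 J_i(p'')=J_i(p')+\lambda(Y-1)\le\pi_iL_j(p_j')-(1-\pi_j)\varphi(Y)\le0 .
\]

(b) We have
\begin{align*}
 J_i(p'')&=\pi_iL_j(-\zeta)-(1-\pi_j)\log y+\lambda(y+Y-2)\\
 &\le\pi_iL_j(-\zeta)-(1-\pi_j)\bigl(\varphi(y)-m(Y-1)\bigr)\\
 &=\pi_iL_j(-\zeta)+(1-\pi_j)\bigl(\kappa\zeta-\varphi(Y)\bigr).
\end{align*}
As $\sigma_j(\zeta)\le\zeta$, it follows that
\[
 J_i(p'')\le K_i(\zeta)+(1-\pi_j)\varepsilon,\qquad
 \varepsilon:=\kappa\zeta+\log(1-\zeta)-\varphi(Y).
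\]
If $\varepsilon<0$, the first alternative holds. Suppose that
$\varepsilon\ge0$. Lemma~\ref{lm:scalar} then shows that $Y<1+\zeta$ and
$\varphi(Y)<\varphi(1+\zeta)$. By concavity on $[1,1+\zeta]$ we get
$\varphi(Y)\ge\varphi(1)=0$. Hence
$0\le\varepsilon\le\kappa\zeta+\log(1-\zeta)$. This proves the last inequality
in \eqref{exceptional}, and it forces $\kappa>1$, and so $m<1$. Finally,
\[
 \varphi(y)=\varphi(Y)-\kappa\zeta+m(Y-1)<\log(1-\zeta)+m\zeta
 =\varphi(1-\zeta)<0 .
\]
Since $y\ge1-\zeta$ and $\varphi$ is increasing on $(0,1]$, we must have $y>1$.
\end{proof}

In the exceptional alternative \eqref{exceptional}, species $i$ starts from a
high density. We shall exclude it by going one step further into the past.

\begin{proposition}\label{prop:fast}
Under \textup{(F)}, $\Gamma=\{0\}$.
\end{proposition}

\begin{proof}
Let $\hat J_i:=\max_\Gamma J_i\ge0$. Since $\Gamma$ is invariant, this maximum
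is attained at the second image of some $p^{(i)}\in\Gamma$, and necessarily
$p^{(i)}\in E_i$. Put $\zeta_i:=-p^{(i)}_j<1/v_j$. If $\hat J_i>0$, then
$\zeta_i>0$ by Lemma~\ref{lm:upper}(a), and Lemma~\ref{lm:K} gives
\begin{equation}\label{lower}
 \hat J_j\ge K_j(\zeta_i)>0 .
\end{equation}
So $\hat J_1$ and $\hat J_2$ are both zero or both positive. If they are zero,
then $p\ge0$ on $\Gamma$ by \eqref{inverse}, and Lemma~\ref{lm:step}(c) shows
that $\Gamma=\{0\}$.

Suppose that they are positive. Choose $i$ and $j$ so that $\pi_j\le\pi_i$.
Then $\rho\pi_j<1$ and $\pi_j\le\pi_1\le4\mu$. Normalise $v_i=1$, take $m$ and
$\kappa$ as in Lemma~\ref{lm:upper}, and abbreviate
\[
 p:=p^{(i)},\qquad\zeta:=\zeta_i\in(0,1/v_j),\qquad z:=\zeta_j\in(0,1).
\]
Since $\rho\pi_j<1$, the exceptional alternative cannot occur for species $j$.
Lemma~\ref{lm:upper}(b) for that species, after rescaling, therefore says that
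\begin{equation}\label{upperj}
 \hat J_j<K_j(z)\qquad\text{provided that }v_jz<1 .
\end{equation}
It follows that $\zeta<z$. This is clear if $v_jz\ge1$, and otherwise it
follows from \eqref{lower}, \eqref{upperj} and the monotonicity of $K_j$. Using
\eqref{lower} with the indices exchanged, we obtain
\[
 J_i(p'')=\hat J_i\ge K_i(z)>K_i(\zeta).
\]
Thus $p$ satisfies \eqref{exceptional}. In particular
$0<\kappa-1\le\delta<1$. Put
\[
 \theta:=\frac{2\delta}{1+\delta}.
\]

We first show that $z$ is not much larger than $\zeta$. As $\pi_j\le4\mu$,
Lemma~\ref{lm:K}(b) applies to $K_i$ and gives
\[
 K_i(z)-K_i(\zeta)\ge(1-\pi_j)\bigl(\log(1-\zeta)+\zeta-\log(1-z)-z\bigr).
\]
Comparing this with \eqref{exceptional} and $K_i(z)\le J_i(p'')$, we find that
$-\log(1-z)-z\le(\kappa-1)\zeta\le\delta\zeta$. Hence
\[
 \delta(2z-\zeta)\le(1+2\delta)z+\log(1-z)\le2\delta-\log(1+2\delta)
 <\delta\theta .
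\]
The middle inequality comes from maximising over $z$, and the last one is
\eqref{basic2}. So
\begin{equation}\label{gap}
 0<z-\zeta<\theta-z .
\end{equation}

Next, take $q\in\Gamma$ with $q'=p$, and let $y:=1+p_i$. We have $y>1$ and
$\varphi(y)<0$, whereas $\varphi(1)=0$ and
$\varphi(e^\delta/m)=B(\delta)>0$. By concavity $y>e^\delta/m$, that is,
\[
 \log y>\delta-\log m>2\delta>\theta .
\]
On the other hand,
$\log y=\varphi(1+q_i)-\kappa q_j\le-\delta-\log m-\kappa q_j$. Therefore
$-q_j>2\delta/\kappa\ge\theta$. Since $q_j>-1/v_j$, this shows that
$v_jz<v_j\theta<1$. So \eqref{upperj} applies. Moreover, by the concavity of
$L_j$ and by \eqref{gap},
\[
 L_j(-\zeta)-L_j(-z)\le\frac{z-\zeta}{1-v_jz}
 \le\frac{\theta(z-\zeta)}{\theta-z}<\theta .
\]
Using $\lambda\ge\mu$ and $\pi_j+\mu=1-\pi_i$, we conclude that
\begin{align*}
 J_j(q)=J_j(p)-\lambda q_j
 &=\pi_j\log y-(1-\pi_i)L_j(-\zeta)-\lambda q_j\\
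 &\ge(1-\pi_i)\bigl(\theta-L_j(-\zeta)\bigr)\\
 &>-(1-\pi_i)L_j(-z)\ge K_j(z)>\hat J_j .
\end{align*}
This contradicts the definition of $\hat J_j$.
\end{proof}

Propositions~\ref{prop:slow} and~\ref{prop:fast} show that the attractor of
Lemma~\ref{lm:attractor} consists of $x^*$ alone. Hence (iv) implies (ii), and
Theorem~\ref{thm:main} is proved.

\section{Examples}\label{sec:examples}

\subsection{Two species: coexistence with a chaotic competitor}\label{sub:planar}

For $a=b=1/2$, condition \eqref{explicit} reads $r,s<4$ and $(4-r)(4-s)\ge4$.
The boundary of this region passes through the corner $(2,2)$ of the square
treated in \cite{BHEBL}, and the region contains points with any $r<3$.

There is no bound on $r$ that is uniform in $a$ and $b$. Take
\[
 r>1,\qquad a=1-\frac1r,\qquad s=1,\qquad b=\frac14 .
\]
Then $r(1-a)=1$ and $s(1-b)=3/4$, so \eqref{explicit} holds, and all orbits in
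$C_{++}$ converge to $x^*$. On the first axis $F$ is the scalar Ricker map with
parameter $r$, which for large $r$ has periodic orbits of all periods
\cite{May}. In the original variables $V$ is a positive multiple of
\[
 b(x_1-x_1^*)^2+2ab(x_1-x_1^*)(x_2-x_2^*)+a(x_2-x_2^*)^2 .
\]
At $x=(1/r,1/2)$ this expression stays bounded as $r\to\infty$. At $F(x)$ it
tends to infinity, because $F_1(x)=e^{(r-1)/2}/r$. So for large $r$ the
inequality of Proposition~\ref{prop:halfplane} does not extend to the whole
quadrant.

\subsection{Many species: failure for symmetric competition}

If $a,b>0$, a change of units makes the competition matrix of \eqref{ricker}
symmetric. One might therefore hope that Theorem~\ref{thm:main} extends to the
maps $x_k'=x_k\exp\bigl(r_k-\sum_la_{kl}x_l\bigr)$ with $a_{kl}=a_{lk}\ge0$. It
does not. Consider $2N$ species $x_k,y_k$, where $k\in\mathbb Z/N\mathbb Z$,
with
\begin{equation}\label{ring}
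\begin{aligned}
 x_k'&=x_k\exp\Bigl(1-x_k-\frac1{5\varepsilon}(y_k+y_{k+2}-2)\Bigr),\\
 y_k'&=y_k\exp\bigl(1-y_k-\varepsilon(x_k+x_{k-2}-2)\bigr).
\end{aligned}
\end{equation}
In the variables $x_k$ and $y_k/(5\varepsilon^2)$ the competition matrix is
symmetric and nonnegative, with positive diagonal.

\begin{proposition}
Let $N\ge60$, and let $\varepsilon>0$ be sufficiently small. Then the fixed
point $x_k=y_k=1$ of \eqref{ring} is locally asymptotically stable, and
\eqref{ring} has a positive orbit of least period $N$.
\end{proposition}

\begin{proof}
Put $(Qy)_k:=y_k+y_{k+2}$. The square of the Jacobian matrix at the fixed point
is block diagonal, with blocks $QQ^{\top}/5$ and $Q^{\top}Q/5$. Its spectral
radius is $4/5$, which proves the first claim.

We look for a rotating wave, $x_k'=x_{k-1}$ and $y_k'=y_{k-1}$, with $x$ in the
compact convex set
\[
 X:=\Bigl\{x\ge0:\ \sum_kx_k=N,\ x_0\ge N-1\Bigr\}.
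\]
With $y_k=e^{\varepsilon\eta_k}$, the equations $y_k'=y_{k-1}$ become
\[
 \eta_{k-1}=-(x_k+x_{k-2}-2)
 -\varepsilon^{-1}\bigl(e^{\varepsilon\eta_k}-1-\varepsilon\eta_k\bigr).
\]
For fixed $N$ and small $\varepsilon$, the contraction principle gives a
solution that depends continuously on $x\in X$ and satisfies, uniformly on $X$,
\[
 \varepsilon^{-1}(y_k-1)=-(x_{k+1}+x_{k-1}-2)+O(\varepsilon).
\]
Summing the equations shows that $\sum_k(y_k-1)=0$. The exponents in the first
line of \eqref{ring} are then continuous functions
\[
 g_k(x)=\tfrac15\bigl(1+x_{k-1}-5x_k+2x_{k+1}+x_{k+3}\bigr)+O(\varepsilon)
\]
whose sum is exactly zero. So there is a unique positive vector $\Phi(x)$ with
$\sum_k\Phi_k=N$ and $\log\Phi_{k-1}-\log\Phi_k=g_k(x)$ for all $k$, and it is
continuous in $x$. For $1\le k\le N-1$ and small $\varepsilon$,
\[
 \log\frac{\Phi_0}{\Phi_k}=\sum_{l=1}^kg_l(x)
 \ge\frac{x_0}5-\sum_{l=1}^kx_l-1\ge\frac{N-1}5-2 .
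\]
Hence $\sum_{k\ne0}\Phi_k\le N^2e^{2-(N-1)/5}\le1$, and $\Phi$ maps $X$ into
itself. By Brouwer's theorem $\Phi$ has a fixed point, and this is the required
wave. Its least period is $N$, because $x_0$ is larger than every other $x_k$.
\end{proof}

We have not determined the least number of symmetrically competing species for
which local stability fails to imply global stability.

\section{An application to the Lotka--Volterra equations}\label{sec:ODE}

For $0\le a,b<1$, all positive solutions of
\begin{equation}\label{LV}
 \frac{\dd x_1}{\dd t}=rx_1(1-x_1-ax_2),\qquad
 \frac{\dd x_2}{\dd t}=sx_2(1-x_2-bx_1)
\end{equation}
converge to $x^*$. Suppose that the per-capita growth rates are evaluated only
at the times $0,\tau,2\tau,\dots$ and are held constant in between.
Equivalently, apply Euler's method with step $\tau$ to $\log x_1$ and
$\log x_2$. The resulting map is \eqref{ricker} with $(r,s)$ replaced by
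$(\tau r,\tau s)$, and so with $M$ replaced by $\tau M$.
Theorem~\ref{thm:main} gives the exact range of steps for which the global
behaviour of \eqref{LV} survives.

\begin{theorem}
Let $r,s>0$ and $0\le a,b<1$. All positive orbits of the discretised system
converge to $x^*$ if and only if $\tau\le2/\rho$. For every larger $\tau$ there
is a positive orbit of least period two.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BHEBL} S. Baigent, Z. Hou, S. Elaydi, E.C. Balreira and R. Lu\'is,
\emph{A global picture for the planar Ricker map: convergence to fixed points
and identification of the stable/unstable manifolds}, J. Difference Equ. Appl.
29 (2023), pp.~575--591.

\bibitem{BEL} E.C. Balreira, S. Elaydi and R. Lu\'is, \emph{Local stability
implies global stability for the planar Ricker competition model}, Discrete
Contin. Dyn. Syst. Ser. B 19 (2014), pp.~323--351.

\bibitem{BGK} F.A. Bartha, \'A. Garab and T. Krisztin, \emph{Local stability
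implies global stability for the 2-dimensional Ricker map}, J. Difference Equ.
Appl. 19 (2013), pp.~2043--2078.

\bibitem{Cull} P. Cull, \emph{Population models: stability in one dimension},
Bull. Math. Biol. 69 (2007), pp.~989--1017.

\bibitem{EL} S. Elaydi and R. Lu\'is, \emph{Open problems in some competition
models}, J. Difference Equ. Appl. 17 (2011), pp.~1873--1877.

\bibitem{Hirsch} M.W. Hirsch, \emph{Systems of differential equations which are
competitive or cooperative: III. Competing species}, Nonlinearity 1 (1988),
pp.~51--71.

\bibitem{HHJ} J. Hofbauer, V. Hutson and W. Jansen, \emph{Coexistence for
systems governed by difference equations of Lotka--Volterra type}, J. Math.
Biol. 25 (1987), pp.~553--570.

\bibitem{LEO} R. Lu\'is, S. Elaydi and H. Oliveira, \emph{Stability of a
Ricker-type competition model and the competitive exclusion principle}, J.
Biol. Dyn. 5 (2011), pp.~636--660.

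\bibitem{MacArthur} R. MacArthur, \emph{Species packing and competitive
equilibrium for many species}, Theor. Popul. Biol. 1 (1970), pp.~1--11.

\bibitem{May} R.M. May, \emph{Biological populations with nonoverlapping
generations: stable points, stable cycles, and chaos}, Science 186 (1974),
pp.~645--647.

\bibitem{MB} J. Mierczy\'nski and S. Baigent, \emph{Existence of the carrying
simplex for a retrotone map}, J. Difference Equ. Appl. (2023),
doi:10.1080/10236198.2023.2285394; arXiv:2110.12991.

\bibitem{RS} B. Ryals and R.J. Sacker, \emph{Global stability in the 2D Ricker
equation}, J. Difference Equ. Appl. 21 (2015), pp.~1068--1081.

\bibitem{Smith} H.L. Smith, \emph{Planar competitive and cooperative difference
equations}, J. Difference Equ. Appl. 3 (1998), pp.~335--357.

\bibitem{SW} S.H. Streipert and G.S.K. Wolkowicz, \emph{An augmented phase
plane approach for discrete planar maps: introducing next-iterate operators},
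arXiv:2210.07943.

\end{thebibliography}

\end{document}
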